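\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dsum}{d_{\mathrm{sum}}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Degrees of Freedom of Fully-Connected Half-Duplex Networks with Relays and Cooperating Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies $K$ single-antenna users who exchange unicast messages over a fully-connected network, helped by relays with $N$ antennas in total. All nodes are half-duplex. They may adapt to what they hear, forward for one another, and choose when to listen. An outer bound on the degrees of freedom (DoF) region is derived for every message set. When each user sends one message and receives one, it gives the sum-DoF as $\min\{K+N,2K\}/4$ to within two, for all $K$ and $N$ and every division of the antennas among relays. For the multi-pair two-way interference channel with $N\le K$ single-antenna relays, the sum-DoF is exactly $(K+N)/4$ whenever $K+N\ge8$ is a multiple of four. For all-to-all messages, the sum-DoF lies between $(K+N-2)/4$ and $(K+N+1)/3$ with $N\le K$ single-antenna relays. With one $N$-antenna relay, it falls short of $K/2$ by an amount of order $(K-N)^2/K$, up to an additive constant. The results imply that, for local traffic, a relay antenna is worth one quarter of a DoF, and that neither joint relay processing nor two-way side information raises this value.
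\end{abstract}

\section{Introduction}

A relay can let many users exchange messages at once. When the users hear only the relay, coding over the air gives large gains, as in the two-way relay channel \cite{RW} and the Y channel \cite{LLC}, and much is known about the degrees of freedom (DoF) of such layered networks \cite{Wang,LT}. Fully-connected networks behave differently. Cadambe and Jafar \cite{CJ09} showed that relays, feedback and noisy cooperation add no DoF to a fully-connected X network in which no source is also a destination. A causal relay does not help the full-duplex multi-pair two-way interference channel either \cite{CD}. Lee and Heath \cite{LH13,LH15} found that relays do help when the users are half-duplex and both send and receive messages. In particular, a relay with $K-1$ antennas brings $K$ users to the cut-set bound $K/2$.

This leaves open how many DoF a half-duplex network has with a given number of relay antennas. Even the case without relays is not covered by the known converses. The value $K^2/(4K-4)$, stated in \cite{CJ09} and used in \cite{LH13}, is that of the X network obtained by fixing half of the nodes as transmitters. Users who are both sources and destinations can also switch roles, forward what they overhear, and cancel their own signals. To our knowledge, the best outer bound proved for such strategies is $K/2$, about twice as large.

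In this paper, we allow all of these strategies. There are $K$ users and $N$ relay antennas, and we write $A=K+N$. We consider three message setups.

\begin{itemize}
\item \textbf{Local message exchange}: If every user sends one message and receives one, the sum-DoF is $\min\{A,2K\}/4$ to within two. The same holds up to $o(K)$ when further messages are added, as long as the message graph stays local, for instance planar or made of small clusters (Theorem~\ref{th:law}).

\item \textbf{Multi-pair two-way interference channel}: Without relays, the sum-DoF is exactly $K/4$ for $K\ge8$. With $N\le K$ single-antenna relays, it is exactly $A/4$ when $A\ge8$ is a multiple of four (Theorem~\ref{th:pairs}).

\item \textbf{Fully-connected Y channel}: With single-antenna relays or none, no message set has more than $(A+1)/3$ DoF. With one multi-antenna relay, the gap to $K/2$ is determined up to a factor of $12$ and an additive constant (Theorem~\ref{th:Y}).
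\end{itemize}

The main contribution is the outer bound behind these results (Theorem~\ref{th:circle}). Two examples show what it changes.

\begin{itemize}
\item Example 1 (Four pairs): Eight users have exactly $2$ DoF on their own and exactly $3$ with four single-antenna relays. The cut-set bound is $4$ in both cases.
\item Example 2 (Approaching the cut-set bound): To stay within a constant of $K/2$, pairwise exchange needs $K-O(1)$ relay antennas. For all-to-all exchange through one relay, $K-O(\sqrt K)$ antennas are necessary and sufficient.
\end{itemize}

Where does the factor of four come from? If $m$ antennas transmit in a slot, the signals at any $m$ antennas determine all the others. Among $m$ antennas chosen uniformly, on average $m(A-m)/A\le A/4$ are listening, and only these must be paid for. The difficulty is that $m$ varies over time and that forwarding links different slots. We therefore reveal the slots in order of increasing $m$, instead of in order of time. This makes the messages dependent, and we charge the dependence to the receive dimensions that created it. The charging step is a dependence-balance argument \cite{HW}, in the form used for interactive communication in \cite{CN}. The matching scheme is the aligned network diagonalization of Shomorony and Avestimehr \cite{SA}, with idle users acting as relays.

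Section II gives the model and Section III a motivating example. Section IV proves the outer bound and treats local message exchange. Sections V and VI treat the two-way interference channel and the Y channel. Section VII concludes. Logarithms are to base two, and ${\bf X}^T$ is the transpose of ${\bf X}$.

\section{System Model}

There are $K\ge2$ single-antenna users and any number of relays with $N\ge0$ antennas in total. In slot $t$, a set $\mathcal S_t$ of $m_t$ antennas transmits, and every other antenna $v$ receives
\begin{equation}
y_v[t]=\sum_{u\in\mathcal S_t}h_{v,u}[t]x_u[t]+z_v[t],
\end{equation}
where the noises are independent $\mathcal{CN}(0,1)$. The channel coefficients are i.i.d.\ over links and slots. They have a bounded density, and their magnitudes lie between two positive constants. All nodes know them in advance, as they would over parallel subcarriers. Each antenna has average power at most $P$.

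A message $W_e$, $e=(i\to j)$, is known to user $i$ and wanted by user $j\ne i$. The messages are independent and uniform, and $W$ denotes all of them. The mode (transmit or listen) and the input of a node may depend on its messages, its past outputs, the channel, and randomness independent of the messages and noises. The outer bounds allow the antennas of one relay to be in different modes. The inner bounds do not use this freedom.

A tuple $(d_e)$ is achievable if there are rates $R_e(P)$, achievable with vanishing error probability, such that $R_e(P)/\log P\to d_e$. The sum-DoF $\dsum$ is the supremum of $\sum_e d_e$.

In \emph{permutation traffic}, each user $i$ sends one message, to $\pi(i)$, where $\pi$ is a permutation without fixed points. The \emph{multi-pair two-way interference channel} is the case where all cycles of $\pi$ have length two. In the \emph{fully-connected Y channel} \cite{LH13}, every user has a message for every other user.

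A message set has \emph{width} at most $w$ if the users can be listed so that, for each $k$, at most $w$ of the first $k$ users share a message with a later user. This is the pathwidth of the message graph. It is less than $c$ if messages stay within clusters of $c$ users, and it is $O(\sqrt K)$ for planar graphs \cite{Bod}.

\section{Motivating Example}

Consider four pairs of users and four relay antennas, so that $A=12$. We show that $A/4=3$ DoF are achievable. Three pairs send their $m=6$ messages. The fourth pair and the relay antennas act as $m$ \emph{helpers}. The scheme is that of \cite{SA}, written with polynomials. We describe it for general $m$, and it requires only that no helper be a source or a destination.

\subsection{Two-Phase Transmission}

Let $\mathcal P_q$ be the space of polynomials in the entries of an $m\times m$ matrix ${\bf Z}$, of degree less than $q$ in each entry. Source $i$ uses its $q^{m^2}$ symbols as the coefficients of $p_i\in\mathcal P_q$. We use the standard fact that a $D$-dimensional space of polynomials is almost surely determined by its values at $D$ independent points that have densities.

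\subsubsection{Phase One (Multiple Access)}
For $(q+1)^{m^2}$ slots, source $i$ sends $p_i({\bf H}[t])$, where ${\bf H}[t]$ is the channel from the sources to the helpers. Without noise, helper $k$ observes the value at ${\bf H}[t]$ of
\[
f_k({\bf Z})=\sum_i Z_{k,i}\,p_i({\bf Z})\in\mathcal P_{q+1}.
\]
It recovers $f_k$ by interpolation.

\subsubsection{Phase Two (Helper Broadcast)}
Let ${\bf G}[t]$ be the channel from the helpers to the destinations, with row $i$ belonging to the destination of source $i$. For $q^{m^2}$ slots, helper $k$ sends $f_k({\bf G}[t]^{-1})$. Since ${\bf f}({\bf Z})={\bf Z}\,{\bf p}({\bf Z})$, the destinations receive
\[
{\bf G}[t]\,{\bf f}({\bf G}[t]^{-1})={\bf p}({\bf G}[t]^{-1}).
\]

\subsubsection{Decoding}
Each destination interpolates its own polynomial. All operations are linear and do not depend on $P$. After a common scaling in each phase to meet the power constraint, every symbol arrives free of interference. For $P\ge1$ its signal-to-noise ratio is at least $\gamma P$, where $\gamma>0$ depends only on the channel. Coding over many blocks gives rate $\mathbb E\log(1+\gamma P)$ per symbol, which is one DoF by Fatou's lemma. Letting $q\to\infty$ gives $m/2$ DoF.

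\subsection{Interpretation}

Each symbol uses one antenna for one slot four times: at its source, at a listening helper, at a transmitting helper, and at its destination. The scheme ignores the direct links. It never combines the antennas of a relay, and it never cancels a user's own signal. The next section shows that, for local traffic, these omissions do not affect the leading term of the sum-DoF.

\section{DoF with Local Message Exchange}

\begin{theorem}\label{th:law}
For all $K$ and $N$, and every division of the $N$ antennas among relays, permutation traffic has
\begin{equation}\label{eq:law}
\frac{\min\{K+N,2K\}}4-\frac12\le\dsum\le\frac{\min\{K+N,2K\}}4+2 .
\end{equation}
Every message set of width at most $w$ has $\dsum\le\frac14\min\{K+N,2K\}+2w$. The lower bound in \eqref{eq:law} holds for every message set that contains a permutation.
\end{theorem}

The upper bounds follow from an inequality that holds for every message set.

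\begin{theorem}\label{th:circle}
Let $N\le K$. Seat the users around a circle in any order, and let $\delta_e$ be the distance around the circle between the two ends of message $e$, neighbors being at distance one. Every achievable tuple satisfies
\begin{equation}\label{eq:circle}
\sum_e\bigl(A-\delta_e-\min\{\delta_e,N\}\bigr)d_e\le\left\lfloor\frac{A^2}4\right\rfloor .
\end{equation}
\end{theorem}

Single-antenna relays may instead be counted as users without messages, which replaces $(K,N)$ by $(A,0)$.

\subsection{Converse}

Fix a code of length $T$, and merge all relays into one node $\mathrm R$ with $N$ antennas. The \emph{signal} of an antenna in slot $t$ is its output if it listens. If it transmits, the signal is its input rounded to the nearest Gaussian integer. Let $S[t]$ be the list of all $A$ signals, and write $\avg{f_t}=\frac1T\sum_t\mathbb E f_t$.

The first lemma, proved in the Appendix, makes all entropies discrete. Its constants do not depend on $T$, $P$ or the code.

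\begin{lemma}\label{le:disc}
Without changing the joint law of the messages, channels, inputs and outputs, we can define a random variable $\Omega$ given which all signals are functions of $W$. It includes the channel, the randomness of the code, and all modes. Conditionally on $\Omega$, the following hold.
\begin{enumerate}
\item[(a)] Every set of messages has its nominal entropy up to $O(T)$ bits, even given the other messages.
\item[(b)] If $k_t$ signals are selected in slot $t$ as a function of $\Omega$, their individual entropies add up to at most $\avg{k_t}T\log P+O(T)$.
\item[(c)] The signals of any $m_t$ antennas in slot $t$, selected as a function of $\Omega$, determine $S[t]$ up to $O(1)$ bits.
\end{enumerate}
\end{lemma}

From now on, entropies and mutual informations are conditioned on $\Omega$ and divided by $T\log P$. The symbols $\lesssim$, $\gtrsim$ and $\approx$ hide terms that vanish as $T\to\infty$ and then $P\to\infty$. Thus $H(W)\approx\sum_e d_e$.

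The \emph{view} $\Gamma_v$ of node $v$ consists of the messages it sends and all its outputs. It determines all signals of $v$. By Fano's inequality, it also determines the messages wanted by $v$, up to vanishing entropy.

Define the \emph{level} of slot $t$ as $\lambda_t=\max\{m_t,N\}$. For $N\le k\le A+1$, put
\[
V_k=(S[t]:\lambda_t=k),\qquad F_k=(S[t]:\lambda_t<k),\qquad
r_k=\avg{(A-\lambda_t)\,1\{\lambda_t\ge k\}} .
\]
Then $F_N$ is empty and $F_{k+1}=(F_k,V_k)$. Although $F_k$ can make the messages strongly dependent, the next lemma charges only $H(W|F_k)$ for them.

\begin{lemma}\label{le:bal}
For $N\le k\le A+1$, with the sum taken over the users and the relay,
\begin{equation}\label{eq:bal}
\sum_v H(\Gamma_v|F_k)\lesssim H(W|F_k)+r_k .
\end{equation}
\end{lemma}

\textit{Proof:} Let $\Gamma'_v$ consist of the messages sent by $v$ and its outputs in the slots of level at least $k$. Its other outputs belong to $F_k$, so
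\begin{equation}\label{eq:b1}
H(\Gamma_v|F_k)=H(\Gamma'_v|F_k)=H(\Gamma'_v)-I(\Gamma'_v;F_k).
\end{equation}

List the entries of $F_k$ in order of time, with inputs before outputs in each slot. An input of node $v$ is a function of $\Gamma'_v$ and the earlier entries. Its conditional entropy therefore equals its conditional mutual information with $\Gamma'_v$. By Lemma~\ref{le:disc}(c), the outputs add only $O(1)$ bits per slot. The chain rule gives
\begin{equation}\label{eq:b2}
H(F_k)\lesssim\sum_v I(\Gamma'_v;F_k).
\end{equation}

Next, we claim that
\begin{equation}\label{eq:b3}
\sum_vH(\Gamma'_v)\lesssim H(W)+r_k .
\end{equation}
The messages contribute $H(W)$. A slot with $m_t\ge N$ has $A-\lambda_t$ outputs, which we bound by Lemma~\ref{le:disc}(b). Slots with $m_t<N$ appear only when $k=N$, and then $\Gamma'_{\mathrm R}$ contains all outputs of the relay. Expand its entropy in order of time. The past outputs fix the relay's inputs, so in such a slot the relay's outputs cost at most one signal per transmitting user, by Lemma~\ref{le:disc}(c). Together with the listening users, this is $K=A-\lambda_t$ signals. This proves \eqref{eq:b3}.

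Now combine \eqref{eq:b1}--\eqref{eq:b3} with $H(W)-H(F_k)=H(W|F_k)$. \hfill$\blacksquare$

\medskip
Take $k=A+1$, for which $r_k=0$. Every message is determined by two views, so Shearer's inequality makes the left side of \eqref{eq:bal} at least $2H(W|F_{A+1})$, up to vanishing terms. Hence
\begin{equation}\label{eq:all}
H(W|S[1],\dots,S[T])\approx0 .
\end{equation}
With Lemma~\ref{le:disc}(c), this gives a \emph{reconstruction rule}. Suppose that, for every $t$, a variable $G$ and $S[1],\dots,S[t-1]$ determine the signals of $m_t$ antennas in slot $t$. Then $H(W|G)\approx0$.

For example, let $G$ contain the rounded inputs of user $i$ and all messages not sent by $i$. The rule shows that the DoF leaving $i$ are at most the fraction of time it transmits. By Fano's inequality, the DoF entering $i$ are at most the fraction of time it listens. We recover the cut-set bounds
\begin{equation}\label{eq:cut}
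\sum_{e\ni i}d_e\le1,\qquad \dsum\le K/2 .
\end{equation}

We now prove Theorem~\ref{th:circle}. Number the users modulo $K$ around the circle, and define
\[
\rho_k=H(\Gamma_{\mathrm R}|F_k),\qquad
u_k(l)=\frac1K\sum_{i=1}^K H(\Gamma_{i-l+1},\dots,\Gamma_i|F_k),\quad 0\le l\le K .
\]
Thus $u_k(l)$ is the average entropy of an arc of $l$ users. Its increments
\[
\theta_k(l)=u_k(l)-u_k(l-1)=\frac1K\sum_i H(\Gamma_i|\Gamma_{i-l+1},\dots,\Gamma_{i-1},F_k)
\]
are nonincreasing in $l$. Let $D(l)=\sum_{e:\delta_e\ge l}d_e$.

\subsubsection{The Cost of Extending an Arc}
Let $B_i$ be the messages between user $i$ and its $l-1$ predecessors, in either direction. They are determined both by $\Gamma_i$ and by the views of these predecessors. Therefore
\[
H(\Gamma_i|\Gamma_{i-l+1},\dots,\Gamma_{i-1},F_k)\lesssim H(\Gamma_i|F_k)-H(B_i|F_k).
\]
Every message with $\delta_e<l$ lies in some $B_i$, so $\sum_iH(B_i|F_k)\gtrsim H(W|F_k)-D(l)$. Summing over $i$ and applying Lemma~\ref{le:bal}, the term $H(W|F_k)$ cancels:
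\begin{equation}\label{eq:key}
\rho_k+K\theta_k(l)\lesssim r_k+D(l).
\end{equation}

\subsubsection{Arcs Determine Slots}
For $N\le m\le A$, let $\bar m=\min\{m,K\}$ and
\[
g_k(m)=\frac{\bar m}A\bigl(\rho_k+u_k(m-N)\bigr)+\Bigl(1-\frac{\bar m}A\Bigr)u_k(\bar m).
\]
For a set $\mathcal B$ of nodes, let $\Gamma_{\mathcal B}$ be their views and $V_{m,\mathcal B}$ their signals in $V_m$. These signals are a function of both $\Gamma_{\mathcal B}$ and $V_m$, so
\begin{equation}\label{eq:drop}
H(V_{m,\mathcal B}|F_m)\le I(\Gamma_{\mathcal B};V_m|F_m)=H(\Gamma_{\mathcal B}|F_m)-H(\Gamma_{\mathcal B}|F_{m+1}).
\end{equation}

The relay and an arc of $m-N$ users have $m$ antennas. By Lemma~\ref{le:disc}(c), subadditivity and \eqref{eq:drop}, the quantity $\rho_k+u_k(m-N)$ drops by at least $H(V_m|F_m)$, up to vanishing terms, as $k$ goes from $m$ to $m+1$. The same is true of $u_k(\bar m)$. For $m\le K$ the reason is the same, and for $m>K$ the views of all users determine $W$ and hence $V_m$. Therefore
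\[
H(V_m|F_m)\lesssim g_m(m)-g_{m+1}(m).
\]
Also $H(W|F_A)=u_A(K)\le g_A(A)$. Since $H(W)=\sum_{m=N}^{A-1}H(V_m|F_m)+H(W|F_A)$, regrouping gives
\begin{equation}\label{eq:abel}
H(W)\lesssim g_N(N)+\sum_{m=N+1}^A\bigl(g_m(m)-g_m(m-1)\bigr).
\end{equation}

\subsubsection{Summing over Levels}
The first term of \eqref{eq:abel} satisfies
\[
A\,g_N(N)=\sum_{l=1}^N\bigl(\rho_N+K\theta_N(l)\bigr).
\]
For the other terms we drop the subscript $m$. If $N<m\le K$, monotonicity of $\theta$ gives $u(m-N)-u(m-1)\le-(N-1)\theta(m)$, with equality when $N=0$. Hence
\begin{align*}
A\bigl(g(m)-g(m-1)\bigr)
&=\rho+(m-1)\theta(m-N)+u(m-N)-u(m-1)+(A-m)\theta(m)\\
&\le\rho+(m-1)\theta(m-N)+(K-m+1)\theta(m)\\
&\le\rho+K\theta(m-N).
\end{align*}
If $m>K$, the left side equals $K\theta(m-N)$, so the same bound holds. Substituting \eqref{eq:key} into \eqref{eq:abel},
\[
A\sum_ed_e\lesssim Nr_N+\sum_{m=N+1}^Ar_m+\sum_{l=1}^ND(l)+\sum_{l=1}^KD(l).
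\]
The terms in $r$ add up to $\avg{\lambda_t(A-\lambda_t)}\le\lfloor A^2/4\rfloor$. The last two sums are $\sum_e\min\{\delta_e,N\}d_e$ and $\sum_e\delta_ed_e$. This proves Theorem~\ref{th:circle}. \hfill$\blacksquare$

\subsubsection{Upper Bounds in Theorem~\ref{th:law}}
By \eqref{eq:cut}, it suffices to treat $N\le K$ and to prove the bounds with $A/4$ in place of the minimum.

For permutation traffic, seat the cycles one after another. Seat a cycle $(1,2,\dots,c)$ in the order $1,c,2,c-1,\dots$. Then $\delta_e\le2$, and \eqref{eq:circle} gives $(A-4)\dsum\le A^2/4$. This implies $\dsum\le A/4+2$ for $A\ge8$. For $A<8$, the same bound follows from \eqref{eq:cut}.

For width $w$, seat the users in the order of the list. By \eqref{eq:cut}, at most $w$ DoF cross each of the $K-1$ cuts of the list, so $\sum_e\delta_ed_e\le wK$. Then \eqref{eq:circle} gives $\dsum\le A/4+2w$.

\subsection{Achievability}

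Let $m=\min\{K,\lfloor(A-1)/2\rfloor\}$. List the users cycle by cycle, following $\pi$, and take the first $m$ as sources. The sources and their destinations together number at most $m+1$. At least $A-m-1\ge m$ antennas remain, and we take $m$ of them as helpers. The scheme of Section III achieves $m/2\ge\frac14\min\{2K,A-2\}$ DoF. This completes the proof of Theorem~\ref{th:law}. \hfill$\blacksquare$

\textit{Remark 1 (Source of the relay gain):} The bounds in \eqref{eq:law} are the same for one $N$-antenna relay and for $N$ single-antenna relays. They are also the same for pairs and for one long cycle, in which no two users exchange messages. So the gain of $N/4$ needs neither joint processing nor the side information stressed in \cite{LH13}. It arises because helpers let a user spend all its transmit time on its own data and all its listening time on wanted data.

\textit{Remark 2 (Channel knowledge):} Our schemes use channel knowledge at the users, which those of \cite{LH13,LH15} do not. The outer bounds apply to the models of those papers as well.

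\section{Multi-Pair Two-Way Interference Channel}

For pairs, the additive gap can be removed.

\begin{theorem}\label{th:pairs}
Consider the multi-pair two-way interference channel with an even number $N$ of single-antenna relays, and let $A\ge8$. Then $\dsum\le A/4$. Equality holds if $N=0$, and also if $N\le K$ and $A$ is a multiple of four.
\end{theorem}

\subsection{Converse}

Treat the relays as users without messages, and group them in pairs. There are now $A/2$ pairs and no relay, so $\lambda_t=m_t$. Let $\Psi_m=\sum_jH(\Gamma_{\mathcal B_j}|F_m)$, where $\mathcal B_j$ is the $j$th pair. Both members of a pair determine its messages. As in \eqref{eq:key}, Lemma~\ref{le:bal} gives
\begin{equation}\label{eq:psi}
\Psi_m\lesssim r_m .
\end{equation}

Put $p_m=m/A$, except that $p_1=2/A$ and $p_{A-1}=1$. Let $V_{m,j}$ be the signals of pair $j$ in $V_m$. We claim that
\begin{equation}\label{eq:frac}
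H(V_m|F_m)\lesssim p_m\sum_jH(V_{m,j}|F_m).
\end{equation}
For even $m$, and for $m\in\{1,A-1\}$, apply Lemma~\ref{le:disc}(c) to each set of $\lceil m/2\rceil$ pairs and average.

For odd $m$ with $3\le m\le A-3$, we use a short genie chain in the sense of \cite{WSJ}. Choose three pairs $a,b,c$ and a set $\mathcal D$ of $(m-3)/2$ other pairs. Up to noise or rounding, each signal is a linear form in the $m$ inputs of its slot. The forms of $\mathcal D$ and $a$ span a hyperplane. It meets the span of the two forms of $c$ in a line. Let $\xi$ be the generator of this line given by Cramer's rule.

Almost surely, $\xi$ and the forms of $\mathcal D$ and $b$ are a basis. To see this, regard their determinant as a polynomial in the $A\times m$ matrix of all forms. A change of basis in $\mathbb C^m$ multiplies it by a nonzero factor, and almost every such matrix can be brought to one whose transmitter rows are the identity. So one nonzero example suffices. Take the unit vectors ${\bf e}_4,\dots,{\bf e}_m$ for $\mathcal D$, and $({\bf e}_1,{\bf e}_2)$, $({\bf e}_2,{\bf e}_3)$, $({\bf e}_1,{\bf e}_3)$ for $a$, $b$, $c$. Then $\xi=\pm{\bf e}_1$, and the determinant is nonzero.

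Let $U$ list the rounded values of $\xi$ over the slots of level $m$. Lemma~\ref{le:disc}(c) extends to such rounded forms, as shown in the Appendix. Both $(V_{m,\mathcal D},V_{m,a})$ and $V_{m,c}$ determine $U$, and together they determine $V_m$. Also $(U,V_{m,\mathcal D},V_{m,b})$ determines $V_m$. With all entropies conditioned on $F_m$, submodularity gives
\begin{align*}
H(V_{m,\mathcal D},V_{m,a})+H(V_{m,c})&\gtrsim H(V_m)+H(U),\\
H(U)+H(V_{m,\mathcal D},V_{m,b})&\gtrsim H(V_m).
\end{align*}
Adding these bounds $2H(V_m)$ by a sum of $m$ pair entropies, counted with multiplicity. Averaging over $a,b,c,\mathcal D$ proves \eqref{eq:frac}.

By \eqref{eq:drop}, the right side of \eqref{eq:frac} is at most $p_m(\Psi_m-\Psi_{m+1})$. Also $H(W|F_A)\le\Psi_A$. The sequence $p_m$ is nondecreasing, so regrouping and using \eqref{eq:psi} gives
\[
H(W)\lesssim\sum_{m=1}^A(p_m-p_{m-1})r_m=\avg{p_{m_t}(A-m_t)}\le\max\Bigl\{\frac A4,\ 2-\frac2A\Bigr\}=\frac A4 .
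\]

\subsection{Achievability}

If $N=0$, let one user in each pair transmit. This is an interference channel with $K/2$ transmitters, which has $K/4$ DoF \cite{CJ08}. If $N\le K$ and $A$ is a multiple of four, use the scheme of Section III. Take $A/4$ pairs as both sources and destinations, and the other $A/2$ antennas as helpers. \hfill$\blacksquare$

\section{Fully-Connected Y Channel}

\begin{theorem}\label{th:Y}
Let $N\le K$ in the fully-connected Y channel.
\begin{enumerate}
\item[(i)] If all relays have one antenna, or there are none, then
\[
\frac{K+N-2}4\le\dsum\le\frac{K+N+1}3 .
\]
\item[(ii)] If there is one relay with $N\ge1$ antennas, then
\[
\frac{(K-N)^2}{24K}-\frac14\le\frac K2-\dsum\le\frac{(K-N)^2}{2K}+\frac12 .
\]
\end{enumerate}
The upper bounds on $\dsum$ hold for every message set.
\end{theorem}

\subsection{Converse}

For (i), count the relays as users and seat all $A$ nodes at random. Each $\delta_e$ has mean $\lfloor A^2/4\rfloor/(A-1)$. Averaging \eqref{eq:circle} gives
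\[
\dsum\le\frac{A(A-1)}{3A-4}\le\frac{A+1}3 .
\]

For (ii), write $d=\sum_ed_e=K/2-\Lambda$, where $\Lambda\ge0$, and $\alpha=N/K$. Suppose that $a_t$ users transmit and $b_t=K-a_t$ users listen in slot $t$. We combine two genie arguments.

The first adapts the pairwise bound of \cite{CJ09} to half-duplex users. Fix $i\ne j$. Reveal all messages other than those sent by $i$ or wanted by $j$. Also reveal the outputs of $j$, and the rounded inputs of $i$ in the slots where both $i$ and $j$ transmit.

User $j$ decodes its messages, after which the messages sent by all users except $i$ are known. Given the past, the inputs of all nodes except $i$ are then known in each slot. If $i$ transmits, either its rounded input or an output of $j$ is available. The reconstruction rule applies. So the total DoF sent by $i$ or wanted by $j$ are at most $1-\avg{1\{j\text{ transmits},\ i\text{ listens}\}}$, up to vanishing terms. Summing over $(i,j)$ gives $(2K-3)d\lesssim K(K-1)-\avg{a_tb_t}$, and hence
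\begin{equation}\label{eq:mixed}
\avg{a_tb_t}\lesssim K/2+2K\Lambda .
\end{equation}

The second uses the message genie of \cite{Wang,LT}. Order the users at random, and reveal every message from one of the first $K-N$ users to a later user. On average these carry $(1-\beta)d/2$ DoF, where $\beta=\frac{N(N-1)}{K(K-1)}$. We also reveal the following signals.
\begin{itemize}
\item If $a_t\le N+b_t$, reveal the rounded inputs of all transmitting users.
\item Otherwise, let $n_t$ be the number of listening relay antennas. Reveal all outputs, and the rounded inputs of all but at most $n_t$ of the transmitters among the last $N$ users. This takes at most $N+b_t$ signals.
\end{itemize}
The relay's inputs are functions of its past outputs, so all outputs can be reconstructed in order of time. The first $K-N$ users can then decode in turn, because each one's outgoing messages have been revealed or decoded earlier. Their inputs become known. In a slot of the second kind, at most $n_t\le A-m_t$ signals are now missing, so Lemma~\ref{le:disc}(c) determines the slot. By \eqref{eq:all},
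\[
(1+\beta)d/2\lesssim\avg{\min\{a_t,N+b_t\}} .
\]

Add $\alpha$ times the cut-set bound $d\lesssim\avg{b_t}$. We have
\[
\min\{a_t,N+b_t\}+\alpha b_t\le N+2a_tb_t/K .
\]
Indeed, the left side is $N+(1-\alpha)a_t$ when $b_t\ge(K-N)/2$, and it is $N+(1+\alpha)b_t$ when $a_t\ge(K+N)/2$. Using \eqref{eq:mixed}, $\beta\ge\alpha^2-1/K$ and $d\le K/2$, we obtain
\[
\frac{(1+\alpha)^2}2\Bigl(\frac K2-\Lambda\Bigr)\le N+\frac54+4\Lambda .
\]
Thus $K(1-\alpha)^2/4\le6\Lambda+5/4$, which gives the left inequality in (ii).

\subsection{Achievability}

The lower bound in (i) follows from Theorem~\ref{th:law}. For (ii), let $L=K-N$, $\mathcal C=\{1,\dots,N\}$ and $\mathcal A=\{N+1,\dots,K\}$. We serve all $E=\binom K2-\binom L2$ pairs of users that are not contained in $\mathcal A$.

Let ${\bf H}=(h_{n,j})$ be an $N\times K$ matrix of indeterminates, standing for the channel to the relay. The data from user $i$ to user $j$ are the coefficients of a polynomial $s_{i,j}$ of degree less than $q$ in each $h_{n,j'}$. Put ${\bf s}=(s_{i,j})$, with zeros on the diagonal and on $\mathcal A\times\mathcal A$. The relay will compute $\boldsymbol\sigma={\bf s}+{\bf s}^T$.

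\subsubsection{Phase One (Multiple Access)}
From its own data, user $i$ forms the $K$ polynomials
\[
p_{i,n}=\sum_js_{i,j}h_{n,j}\quad(1\le n\le N),\qquad
\tilde p_{i,a}=s_{i,a}-\sum_{n=1}^N\frac{\partial p_{i,n}}{\partial h_{n,a}}\quad(a\in\mathcal A).
\]
It sends each one, evaluated at the current channel, for $(q+2)^{NK}$ slots. By interpolation, relay antenna $k$ obtains
\[
f_{k,n}=\sum_ih_{k,i}\,p_{i,n}=({\bf H}{\bf s}{\bf H}^T)_{k,n},\qquad
\tilde f_{k,a}=\sum_ih_{k,i}\,\tilde p_{i,a}.
\]
The product rule gives
\[
\tilde f_{k,a}+\sum_n\frac{\partial f_{k,n}}{\partial h_{n,a}}=({\bf H}{\bf s})_{k,a}+p_{a,k}=({\bf H}\boldsymbol\sigma)_{k,a}.
\]
Since $\boldsymbol\sigma$ vanishes on $\mathcal A\times\mathcal A$, these are the entries of ${\bf H}_{\mathcal C}\boldsymbol\sigma_{\mathcal C\mathcal A}$, where ${\bf H}_{\mathcal C}$ consists of the columns in $\mathcal C$. Its determinant is a nonzero polynomial, so the relay learns $\boldsymbol\sigma_{\mathcal C\mathcal A}$. It also knows ${\bf f}+{\bf f}^T={\bf H}\boldsymbol\sigma{\bf H}^T$. Subtracting the known blocks leaves ${\bf H}_{\mathcal C}\boldsymbol\sigma_{\mathcal C\mathcal C}{\bf H}_{\mathcal C}^T$, which determines $\boldsymbol\sigma_{\mathcal C\mathcal C}$.

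\subsubsection{Phase Two (Relay Broadcast)}
Phase one is linear. For almost every block channel $({\bf M}_i)$ from the users to the relay, it provides precoders ${\bf V}_i$ and a combiner ${\bf U}$ with ${\bf U}{\bf M}_i{\bf V}_i={\bf J}_i$. Here ${\bf J}_i$ places the symbols of user $i$ in the coordinates of $\boldsymbol\sigma$ that belong to its pairs.

Let $({\bf G}_i)$ be the downlink channel over a block of the same length, and compute ${\bf U}$ and ${\bf V}_i$ for ${\bf M}_i={\bf G}_i^T$. The relay sends ${\bf U}^T\boldsymbol\sigma$, with $\boldsymbol\sigma$ written as a vector of $Eq^{NK}$ coefficients.

\subsubsection{Decoding}
User $i$ computes ${\bf V}_i^T{\bf G}_i{\bf U}^T\boldsymbol\sigma={\bf J}_i^T\boldsymbol\sigma$ and subtracts its own symbols. Noise and power are handled as in Section III. In total, $2Eq^{NK}$ symbols are delivered in $2K(q+2)^{NK}$ slots. Letting $q\to\infty$ gives
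\[
\dsum\ge\frac EK=\frac{K-1}2-\frac{L(L-1)}{2K},
\]
which proves the right inequality in (ii). \hfill$\blacksquare$

\textit{Remark 3 (Locality is needed):} For $N=3K/4$, part (ii) gives at least $15K/32-1/2$ DoF, while $(K+N)/4=14K/32$. So Theorem~\ref{th:law} does not extend to all message sets when a relay has many antennas.

\section{Conclusion}

This paper derived an outer bound for fully-connected half-duplex networks that holds under arbitrary scheduling, adaptation and cooperation. For local traffic that contains a permutation, it determines the sum-DoF to first order as $\min\{K+N,2K\}/4$. For pairs with single-antenna relays it gives exact values. All-to-all traffic through a multi-antenna relay can do better, and its gap to $K/2$ is quadratic in the number of missing antennas.

Two questions about all-to-all traffic remain open here. The first is the constant in that quadratic gap. The second is whether the sum-DoF with single-antenna nodes and $N\le K$ is $(K+N)/4$ to first order; Theorem~\ref{th:Y} places the constant between $1/4$ and $1/3$.

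\appendix[Proof of Lemma 1]

We simulate the noise by a layered dithered quantizer \cite{Wil,HL}. For each real dimension of each antenna and slot, draw independently $\eta$ uniform on $[0,1)$ and $\Delta=\sqrt2\chi$. Here $\chi$ is the length of a standard Gaussian vector in $\mathbb R^3$. If the noiseless received value is $s$, let the output be
\[
Q(s)=\Delta\bigl(\lfloor s/\Delta+\eta\rfloor-\eta+\tfrac12\bigr).
\]
For every $s$, given $\Delta$, the error $Q(s)-s$ is uniform on an interval of length $\Delta$ centered at zero. One coordinate of a uniform point on the unit sphere in $\mathbb R^3$ is uniform on $[-1,1]$, so this error is $\mathcal N(0,1/2)$. The inputs in a slot are independent of that slot's $(\Delta,\eta)$. The joint law of the network is therefore unchanged.

Let $\Omega$ consist of all $(\Delta,\eta)$, the channel, the randomness of the code, and the modes. Given $\Omega$, every signal is a function of $W$. Let $\Delta_+$ and $\Delta_-$ be the largest and smallest of the number $1$ and the steps $\Delta$ of one slot. Both have integrable logarithms.

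(a) Only the modes depend on $W$, and they take at most $2^{AT}$ values.

(b) Given $\Omega$, a signal in slot $t$ lies on a planar grid with spacings at least $\Delta_-$. Its second moment is $O(X_t+\Delta_+^2)$, where $X_t=\mathbb E[\|{\bf x}[t]\|^2\,|\,\Omega]$. For $P\ge1$, its entropy at this value of $\Omega$ is at most
\[
\log P+\log(1+X_t/P)+2\log(\Delta_+/\Delta_-)+O(1).
\]
Since $\sum_t\mathbb EX_t\le ATP$, the terms other than $\log P$ have expected sum $O(T)$ over all antennas and slots.

(c) Each signal is within $\Delta_+$ of a linear form in the $m_t$ inputs. This form is a coordinate for a transmitter and a row of channel coefficients for a listener. Any $m_t$ of the forms are almost surely independent, because their determinant is, up to sign, a minor of the channel matrix.

More generally, allow rounded values of finitely many further forms whose coefficients are fixed polynomials in the channel of the slot, such as $\xi$ in Section V. Suppose one form is a linear combination of some independent forms. By Cramer's rule, the coefficients $c_i$ of the combination are ratios of polynomials in the channel. Given $\Omega$ and the signals of those forms, the remaining signal lies in a known disc of radius $(1+\sum_i|c_i|)\Delta_+$. Its entropy is at most
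\[
2\log\Bigl(\bigl(1+\textstyle\sum_i|c_i|\bigr)\Delta_+/\Delta_-\Bigr)+O(1).
\]
The logarithm of the modulus of a nonzero polynomial is locally integrable, and the channel has a bounded density with bounded support. So this bound has finite mean. There are finitely many choices of modes and antennas, and their maximum also has finite mean. \hfill$\blacksquare$

\end{document}
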